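\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\cp}{{\bf C}_p}
\newcommand{\mup}{\mu_{p^{\infty}}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{The Khare--Wintenberger reciprocity law\\ for arbitrary number fields and moduli}
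\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the reciprocity law conjectured by Khare and Wintenberger and proved by Sharifi. That law concerns an odd prime $p$, a CM field, and the minus part of a ray class group of modulus prime to $p$. Here $p$ is any prime, $F$ is any number field containing $\mu_{2p}$, and $\mf{m}$ is any modulus. We show that Hilbert symbols identify the connecting homomorphism of the dual of the full $\mf{m}$-ray class sequence of $F(\mup)$ with a restriction of the Artin map. At a prime over $p$, the group generated by Frobenius is replaced by an open subgroup of the decomposition group, which we determine. It follows that a single modulus, the product of the primes over $p$, detects the Leopoldt defect of $F$. We also prove a cohomological form of the law for every number field and every Galois extension of it containing $\mup$.
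\end{abstract}

\section{Introduction}

Our aim is to remove the hypotheses from the reciprocity law conjectured by Khare and Wintenberger \cite[Conjecture 5.5]{kw} and proved by Sharifi \cite{sharifi}. The law equates two subgroups of a Galois group, one defined by a ray class group and the other by Frobenius elements. It is stated for odd $p$, for minus parts over CM fields, and for moduli prime to $p$. Outside of this setting, units of infinite order enter the ray class sequence, and the primes of the modulus need not have Frobenius elements. We first explain what the two subgroups become.

Let $p$ be a prime, and let $F$ be a number field containing $\mu_{2p}$. (The last condition will be dropped in Section \ref{general}.) Set $F_n = F(\mu_{p^n})$, $F_{\infty} = F(\mup)$, and $\Gamma = \Gal(F_{\infty}/F) \cong \zp$. Let $\mf{m}$ be any nonzero ideal of the ring of integers of $F$. We write $A_{\infty}$ and $A_{\infty,\mf{m}}$ for the direct limits of the $p$-parts of the class groups and the $\mf{m}$-ray class groups of the $F_n$. Let $\mc{O}_{\infty}$ be the ring of integers of $F_{\infty}$, let $R$ be the $p$-part of $(\mc{O}_{\infty}/\mf{m}\mc{O}_{\infty})^{\times}$, and let $\bar{R}$ be the quotient of $R$ by the image of $E = \mc{O}_{\infty}^{\times} \otimes \zp$. The ray class sequence is
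\begin{equation} \label{rayseq}
	0 \to \bar{R} \to A_{\infty,\mf{m}} \to A_{\infty} \to 0.
\end{equation}

Let $\mc{M}$ and $\mc{M}_{\infty}$ be the maximal abelian pro-$p$ extensions of $F$ and $F_{\infty}$ that are $p$-ramified, meaning unramified outside $p$. Let $\mc{N}$ be generated over $F_{\infty}$ by the $p$-power roots of all of its units, and set
$$
	\mf{X} = \Gal(\mc{M}/F), \qquad T = \Gal(\mc{M}/\mc{M} \cap \mc{N}).
$$
For a discrete $p$-primary module $B$, write $B^* = \Hom(B,\mup)$. Iwasawa's Kummer pairing \cite{iwasawa} identifies $A_{\infty}^*$ with $\Gal(\mc{M}_{\infty}/\mc{N})$, and restriction identifies the $\Gamma$-coinvariants of this group with $T$ (see Lemma \ref{groupT}). The dual of \eqref{rayseq} therefore has a connecting homomorphism
$$
	\kappa \colon H_1(\Gamma,\bar{R}^*) \to (A_{\infty}^*)_{\Gamma} \cong T.
$$

\begin{definition}
	The ray class module $N_{\mf{m}}$ is the image of $\kappa$ in $T$.
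\end{definition}

The second subgroup is built from local data. Let $k$ be a completion of $F$ at a finite prime, let $k_n = k(\mu_{p^n})$ for $n \le \infty$, and let $\hat{k}^{\times}$ be the pro-$p$ completion of $k^{\times}$. We normalize reciprocity maps so that uniformizers correspond to arithmetic Frobenius elements, and we normalize the $p^n$th Hilbert symbol of $k_n$ by
$$
	(x,b)_n = \rec_{k_n}(b)(x^{1/p^n})/x^{1/p^n}.
$$
For $x \in k_{\infty}^{\times}$ and $b \in \hat{k}^{\times}$, we shall see that $(x,b)_n$ is independent of $n$ once $n$ is large. We denote this value by $(x,b) \in \mup$.

Let $v$ be a prime dividing $\mf{m}$. If $v \nmid p$, let $\Phi_v \cong \zp$ be the quotient of $\hat{F}_v^{\times}$ by the units. If $v \mid p$, set
$$
	\Phi_v = \{ b \in \hat{F}_v^{\times} \mid (x,b) = 1 \text{ for all } x \in F_v(\mup) \text{ with } x \equiv 1 \bmod \mf{m} \}.
$$
The Artin map gives a homomorphism $\delta \colon \Phi \to \mf{X}$ on $\Phi = \prod_{v \mid \mf{m}} \Phi_v$.

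\begin{definition}
	The Artin module $M_{\mf{m}}$ is the intersection $\delta(\Phi) \cap T$.
\end{definition}

\begin{theorem} \label{modules}
	For all $p$, $F$, and $\mf{m}$ as above, we have $M_{\mf{m}} = N_{\mf{m}}$.
\end{theorem}

This is a consequence of our main result, Theorem \ref{reciprocity}, which identifies the source of $\kappa$ with $\delta^{-1}(T)$ and the map $\kappa$ itself with $\delta$. If $\mf{m}$ is prime to $p$, then $\delta(\Phi)$ is generated by Frobenius elements. If moreover $p$ is odd, $F$ is CM, and $\mf{m}$ is stable under complex conjugation, then the plus part of Theorem \ref{reciprocity} is Sharifi's theorem \cite[Theorem 2.1]{sharifi}.

The model for the law in \cite{kw} is the $\ell$-adic Tate module of a generalized Jacobian, which depends only on the support of the modulus. At primes over $p$, the multiplicities do matter. We compute $\Phi_v$ for every multiplicity in Theorem \ref{ball}, and in particular we obtain the following. Let $\pi_v$ be a uniformizer of $F_v$, let $\mf{d}_v$ be the different of $F_v/\qp$, and let $\zeta$ be a primitive $p$th root of unity.

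\begin{theorem} \label{threshold}
	Suppose that $v$ divides both $p$ and $\mf{m}$. Then $\Phi_v$ is open in $\hat{F}_v^{\times}$. It is all of $\hat{F}_v^{\times}$ if and only if the $v$-part of $\mf{m}$ is divisible by $\pi_v \mf{d}_v (1-\zeta)^2$.
\end{theorem}

We turn to Leopoldt's conjecture. The $\zp$-rank of $\mf{X}$ is $r_2+1+d_F$, where $r_2$ is the number of complex places of $F$, and the conjecture asserts that the defect $d_F$ is zero. For totally real fields, the results of \cite{kw} and \cite{sharifi} make it equivalent to the finiteness of the ray class modules attached to all pairs of auxiliary inert primes. With primes over $p$ allowed in the modulus, no auxiliary primes are needed.

\begin{corollary} \label{leopoldt}
	If every prime over $p$ divides $\mf{m}$, then $N_{\mf{m}}$ has $\zp$-rank $d_F$. In particular, Leopoldt's conjecture holds for $F$ and $p$ if and only if $N_{\mf{m}}$ is finite for $\mf{m} = \prod_{v \mid p} v$. It is also equivalent to the finiteness of $N_{\mf{m}}$ for all $\mf{m}$ prime to $p$.
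\end{corollary}

This is a reformulation of the conjecture, and we prove no new case of it.

Ray class groups in cyclotomic towers have been studied from other points of view. Minus parts for moduli prime to $p$ underlie the $1$-motives of Greither and Popescu \cite{gp}, and Hu and Kim \cite{hk} determine the kernel in the minus part of the ray class sequence of $\Q(\mu_{p^n})$ for such moduli. Iwasawa invariants of modules with restricted ramification are the subject of \cite{imo} and \cite{jaulent}. Our concern, as in \cite{sharifi}, is the way in which the two ends of \eqref{rayseq} are joined.

The proof in \cite{sharifi} avoids class field theory, whereas ours rests on the compatibility of the Artin map with the transfer. Its two other devices are familiar from the study of $K$-groups: Tate's use of a twisted generator of $\Gamma$ \cite{tate-letter} and Soul\'e's corestriction of twisted Kummer classes \cite{soule}. At primes over $p$, we use a variant of Sen's explicit reciprocity law \cite{sen}. For elements of $\qp$ and of its unramified extensions, the conductors of the Hilbert symbols in question were found at each finite level in \cite{cm} and \cite{sharifi-cond}.

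Section \ref{law} states the main theorem and compares it with Sharifi's, and Section \ref{proof} proves it. Section \ref{wild} treats the groups $\Phi_v$ for $v \mid p$. Section \ref{general} gives the law for an arbitrary base field and tower, along with a description of the entire ray class group in local terms.

\section{The reciprocity law} \label{law}

As we intend to compare maps, we must fix some normalizations. For a field $L$ of characteristic $0$, let $G_L$ be its absolute Galois group, and set $V(L) = L^{\times} \otimes_{\Z} \zp$, written multiplicatively. The group $V(\bar{L})$ is divisible. By flatness, its torsion subgroup is $\mup$ and its group of $G_L$-invariants is $V(L)$. By a \emph{character}, we always mean a continuous homomorphism to $\mup$. If $L$ contains $\mup$, then a character $\chi$ of $G_L$ has a \emph{Kummer generator}, that is, an element $\alpha \in V(\bar{L})$ with $\chi(\tau) = \tau(\alpha)/\alpha$ for all $\tau \in G_L$. It is unique modulo $V(L)$, and some $p$-power of it lies in $V(L)$.

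Let $I$ be the tensor product with $\zp$ of the direct limit of the ideal groups of the $F_n$. A Kummer generator $\alpha$ of a character $\chi$ of $G_{F_{\infty}}$ has a divisor $(\alpha) \in I \otimes \Q$. The part of $I$ supported over $p$ is divisible, so $\chi$ is $p$-ramified if and only if $(\alpha) \in I$. In that case, let $\cl(\chi) \in A_{\infty}$ be the class of $(\alpha)$. The map $\cl$ is onto, and its kernel is the character group of $\Gal(\mc{N}/F_{\infty})$. The identification of $A_{\infty}^*$ with $\Gal(\mc{M}_{\infty}/\mc{N})$ is the one for which
\begin{equation} \label{pairing}
	\chi(g) = g(\cl(\chi)).
\end{equation}
We apply $\cl$ to characters of $\mf{X}$ by restricting them to $G_{F_{\infty}}$. If $x \in V(F_{\infty})$ has divisor prime to $\mf{m}$, then it has a reduction $\bar{x} \in R$, and the map $R \to A_{\infty,\mf{m}}$ sends $\bar{x}$ to the ray class of $(x)$.

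Let $\ep$ be the $p$-adic cyclotomic character, and let $p^h$ be the order of $\mup(F)$. We let $\gamma$ be the generator of $\Gamma$ with $\ep(\gamma) = \exp(p^h)$. For a compact module $B$, we use $\gamma$ to identify $H_1(\Gamma,B) = B^{\Gamma} \otimes_{\zp} \Gamma$ with $B^{\Gamma}$. Thus, if $f \in (\bar{R}^*)^{\Gamma}$ and $\tilde{f} \in A_{\infty,\mf{m}}^*$ extends $f$, then $\kappa(f)$ is the image in $T$ of $(\gamma-1)\tilde{f} \in A_{\infty}^*$.

Only finitely many primes $u$ of $F_{\infty}$ lie over a given $v$. Writing $(\ ,\ )_u$ for the symbol at $u$, we attach to $b = (b_v)_v \in \Phi$ the homomorphism
$$
	\psi_b \colon R \to \mup, \qquad \psi_b(\bar{x}) = \prod_{v \mid \mf{m}} \prod_{u \mid v} (x,b_v)_u.
$$
The factors with $v \mid p$ are well-defined by the definition of $\Phi_v$, and the others are well-defined because the symbols are tame. The Galois equivariance of Hilbert symbols shows that $\psi_b$ is $\Gamma$-equivariant.

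\begin{theorem} \label{reciprocity}
	Let $p$ be a prime, $F$ a number field containing $\mu_{2p}$, and $\mf{m}$ a nonzero ideal of its ring of integers.
	\begin{enumerate}
		\item[(a)] The map $b \mapsto \psi_b$ is an isomorphism $\psi \colon \Phi \to H_1(\Gamma,R^*)$.
		\item[(b)] The element $\psi_b$ lies in $H_1(\Gamma,\bar{R}^*)$ if and only if $\delta(b) \in T$.
		\item[(c)] If $\delta(b) \in T$, then $\kappa(\psi_b) = \delta(b)$.
	\end{enumerate}
\end{theorem}

In other words, we have a cartesian square
$$
	\xymatrix@C=40pt{
		H_1(\Gamma,\bar{R}^*) \ar[r]^-{\kappa} \ar@{^{(}->}[d]_{\psi^{-1}} & T \ar@{^{(}->}[d] \\
		\Phi \ar[r]^-{\delta} & \mf{X},
	}
$$
and Theorem \ref{modules} follows by taking images.

Let us see how this contains the result of \cite{sharifi}. Suppose that $v \nmid p$ has norm $q$, and let $p^{h_v}$ be the exact power of $p$ dividing $q-1$. There are $p^{h_v-h}$ primes $u$ over $v$, and each contributes a summand $\mup$ to $R$ and a summand $\zp$ to $R^*$. For $n \ge h_v$, the residue field of $F_v(\mu_{p^n})$ has order $q_n = q^{p^{n-h_v}}$. For $x \in \mup$ and a uniformizer $\pi_v$, we have $(x,\pi_v)_n = x^{(q_n-1)/p^n}$, and in the limit
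\begin{equation} \label{tame}
	(x,\pi_v) = x^{p^{-h_v}\log q}.
\end{equation}
In \cite{sharifi}, the group $H_1(\Gamma,\bigoplus_{u \mid v} \zp)$ is identified with the decomposition group at $v$ in $\Gamma$ by multiplying coordinates. This takes $\psi_{\pi_v} \otimes \gamma$ to $\gamma^{p^{-h}\log q}$, which is the Frobenius element at $v$. So $\delta \circ \psi^{-1}$ takes the Frobenius in $\Gamma$ to the Frobenius in $\mf{X}$. Finally, if $F$ is CM and $p$ is odd, then $E^- = \mup$, so $\bar{R}^- = R^-/\mup$ for a conjugation-stable $\mf{m} \neq (1)$ prime to $p$. The plus part of (c) is then the equality $\kappa^0 = \delta^0$ of \cite[Theorem 2.1]{sharifi}.

More generally, the maps $\psi$, $\kappa$, and $\delta$ commute with all automorphisms of $F$ preserving $\mf{m}$. For odd $p$ and any number field $F'$, one obtains the theorem over $F'$ by applying it to $F'(\mu_p)$ and taking invariants under $\Gal(F'(\mu_p)/F')$.

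\section{The proof} \label{proof}

We start with a description of characters that applies to local and global fields alike. Let $k$ be a field of characteristic $0$ containing $\mu_{2p}$ and having a finite number $p^h$ of $p$-power roots of unity. Define $k_n$, $k_{\infty}$, and the generator $\gamma$ of $\Gal(k_{\infty}/k)$ as we did for $F$, and choose a lift $\tilde{\gamma} \in G_k$ of $\gamma$. On a $\zp$-module with an action of $G_k$, we have the twisted action
$$
	\sigma * a = \sigma(a)^{\ep(\sigma)^{-1}},
$$
which is trivial on $\mup$. On modules over $\Gal(k_{\infty}/k)$, we set $\theta(a) = (\gamma * a)/a$.

The operator $\theta$ is bijective on any $\qp$-vector space in which every element has an open stabilizer for the untwisted action. Indeed, on the subspace fixed by $\gamma^d$ with $d \ge 1$, it divides the nonzero scalar $\ep(\gamma)^{-d}-1$.

Let $\chi$ be a character of $G_k$, and let $\alpha$ be a Kummer generator of its restriction to $G_{k_{\infty}}$. The formula
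\begin{equation} \label{cocycle}
	x_{\sigma} = \chi(\sigma) \cdot \frac{\alpha}{\sigma * \alpha}
\end{equation}
defines a cocycle on $G_k$ for the twisted action, and this cocycle is trivial on $G_{k_{\infty}}$. Hence $x_{\sigma}$ lies in $V(k_{\infty})$ and depends only on the restriction of $\sigma$ to $k_{\infty}$. Multiplying $\alpha$ by $a \in V(k_{\infty})$ divides $x_{\gamma}$ by $\theta(a)$. So $\chi \mapsto x_{\gamma}$ defines a homomorphism
$$
	\xi \colon \Hom(G_k,\mup) \to V(k_{\infty})/\theta V(k_{\infty}),
$$
and every representative of $\xi(\chi)$ equals $x_{\gamma}$ for some choice of $\alpha$.

\begin{proposition} \label{transfer}
	The map $\xi$ is an isomorphism. For $x \in V(k_{\infty})$ and all sufficiently large $n$, the character $\chi_x = \xi^{-1}(x)$ is the composite of the transfer $G_k^{\rm ab} \to G_{k_n}^{\rm ab}$ with the Kummer character of a $p^n$th root of $x$.
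\end{proposition}

\begin{proof}
	Suppose that $\xi(\chi)$ is trivial, and choose $\alpha$ with $x_{\gamma} = 1$. Let $N \ge 1$ be such that $\tilde{\gamma}^N$ fixes $\alpha$ and lies in the kernel of $\chi$. Then
	$$
		1 = x_{\gamma^N} = \alpha^{1-\ep(\gamma)^{-N}},
	$$
	so $\alpha \in \mup$. It follows that $\chi(\sigma) = x_{\sigma}$ is trivial both on $G_{k_{\infty}}$ and on $\tilde{\gamma}$. Thus $\xi$ is injective.

	Now let $x \in V(k_n)$ with $n \ge h$, and set $d = [k_n:k] = p^{n-h}$. Choose $y \in V(\bar{k})$ with $y^{p^n} = x$, let $\eta(\sigma) = \sigma(y)/y$ for $\sigma \in G_{k_n}$, and let $\chi_n$ be the composite of $\eta$ with the transfer. Using the coset representatives $\tilde{\gamma}^i$ for $0 \le i < d$, we find that
	$$
		\chi_n(\tilde{\gamma}) = \eta(\tilde{\gamma}^d), \qquad
		\chi_n(\tau) = \prod_{i=0}^{d-1} \eta(\tilde{\gamma}^{-i}\tau\tilde{\gamma}^i)
		\quad \text{for } \tau \in G_{k_{\infty}}.
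	$$
	The second formula says that $\alpha = \prod_{i=0}^{d-1} \tilde{\gamma}^i * y$ is a Kummer generator of $\chi_n$ over $k_{\infty}$. Since $\ep(\gamma)^d = \exp(p^n)$ is $1$ modulo $p^n$, the first gives
	$$
		\frac{\tilde{\gamma} * \alpha}{\alpha} = \frac{\tilde{\gamma}^d * y}{y}
		= \chi_n(\tilde{\gamma}) \cdot y^{\exp(-p^n)-1}.
	$$
	Therefore $\xi(\chi_n)$ is the class of $x^{m_n}$, where $m_n = p^{-n}(1-\exp(-p^n))$. As $m_n$ is a $p$-adic unit, $\xi$ is surjective. In particular, the class of $x$ has $p$-power order. As $m_n$ tends to $1$, we have $\chi_n = \chi_x$ for large $n$.
\end{proof}

Under the reciprocity maps, the transfer corresponds to the inclusion of multiplicative groups in the local case and of id\`ele groups in the global case. If $k$ is local, Proposition \ref{transfer} thus shows that the symbols $(x,b)_n$ stabilize, as was claimed in the introduction, and that
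\begin{equation} \label{localsymb}
	\chi_x(\rec_k(b)) = (x,b).
\end{equation}
Applied to $k = F$, it shows for $x \in V(F_{\infty})$ and $b \in \hat{F}_v^{\times}$ that
\begin{equation} \label{globalsymb}
	\chi_x(\rec_{F_v}(b)) = \prod_{u \mid v} (x,b)_u.
\end{equation}

We draw one local and one global consequence.

\begin{lemma} \label{localiso}
	Let $k$ be a finite extension of $\qp(\mu_{2p})$, and let $U$ be the group of principal units of $k_{\infty}$. Then $b \mapsto (\,\cdot\,,b)$ is an isomorphism from $\hat{k}^{\times}$ to the group of $\Gal(k_{\infty}/k)$-equivariant homomorphisms $U \to \mup$.
\end{lemma}

\begin{proof}
	The value group of $k_{\infty}$ is $p$-divisible, so the valuation identifies $V(k_{\infty})/(U \otimes \zp)$ with $\qp$, on which $\theta$ is bijective. Hence $\theta$ has the same cokernel on $U \otimes \zp$ as on $V(k_{\infty})$. By Proposition \ref{transfer} and \eqref{localsymb}, the symbol identifies this cokernel with the character group of $\hat{k}^{\times}$. A homomorphism $U \to \mup$ is equivariant exactly when its $\zp$-linear extension to $U \otimes \zp$ factors through the cokernel of $\theta$. The lemma follows by Pontryagin duality.
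\end{proof}

\begin{lemma} \label{groupT}
	Restriction gives an isomorphism $(A_{\infty}^*)_{\Gamma} \to T$, and $T$ has $\zp$-rank $d_F$. The characters of $\mf{X}/T$ are exactly the $\chi_x$ with $x \in E$.
\end{lemma}

\begin{proof}
	Suppose that $x \in V(F_{\infty})$ and $\mf{a} \in I$ satisfy $(x) = \theta(\mf{a})^{-1}$. Choose a Kummer generator $\alpha$ of $\chi_x$ over $F_{\infty}$ for which $x_{\gamma} = x$. Taking divisors in \eqref{cocycle} gives $(x) = \theta((\alpha))^{-1}$. Since $\theta$ is injective on $I \otimes \Q$, we get $(\alpha) = \mf{a}$. So $\chi_x$ is a character of $\mf{X}$, and $\cl(\chi_x)$ is the class of $\mf{a}$.

	This shows that every class in $A_{\infty}$ killed by $\theta$ has the form $\cl(\chi)$ for a character $\chi$ of $\mf{X}$. The group of such classes is dual to $(A_{\infty}^*)_{\Gamma}$, so the surjection $(A_{\infty}^*)_{\Gamma} \to T$ is injective by \eqref{pairing}.

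	Again by \eqref{pairing}, a character $\chi$ of $\mf{X}$ is trivial on $T$ if and only if $\cl(\chi)$ is trivial. Taking $\mf{a} = (1)$ above, we see that this holds for $\chi_x$ when $x \in E$. Conversely, if $\cl(\chi)$ is trivial, then $\chi$ has a Kummer generator with trivial divisor, and the resulting $x_{\gamma}$ lies in $E$.

	The rank is found by a standard argument. By results of Iwasawa \cite{iwasawa}, the $\zp[[\Gamma]]$-module $\Gal(\mc{M}_{\infty}/F_{\infty})$ is finitely generated of rank $r_2$, and its submodule $A_{\infty}^*$ is torsion. The quotient $Z = \Hom(\mc{O}_{\infty}^{\times},\zp(1))$ has rank $r_2$. It has no nonzero $\Gamma$-invariants, since each unit is fixed by an open subgroup of $\Gamma$. Thus $Z_{\Gamma}$ has $\zp$-rank $r_2$. But $Z_{\Gamma} = \Gal(\mc{M}/F_{\infty})/T$, and $\Gal(\mc{M}/F_{\infty})$ has rank $r_2+d_F$.
\end{proof}

We now have what we need for the main theorem.

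\begin{proof}[Proof of Theorem \ref{reciprocity}]
	The module $R$ is the direct sum of its components $R_u$ at the primes $u$ dividing $\mf{m}$, and $\Gamma$ permutes the primes over a given $v$ transitively. For (a), it is then enough to show for one $u$ over each $v$ that the symbol identifies $\Phi_v$ with the group of homomorphisms $R_u \to \mup$ that commute with the decomposition group at $u$. If $v \nmid p$, this follows from \eqref{tame}, as $p^{-h_v}\log q$ is a unit. If $v \mid p$, then $R_u$ is the quotient of the principal units of $F_v(\mup)$ by those congruent to $1$ modulo $\mf{m}$, and it follows from Lemma \ref{localiso}.

	Next, let $b \in \Phi$. If $x \in V(F_{\infty})$ has divisor prime to $\mf{m}$ and $\chi_x$ is a character of $\mf{X}$, then \eqref{globalsymb} yields
	\begin{equation} \label{key}
		\chi_x(\delta(b)) = \psi_b(\bar{x}).
	\end{equation}
	Letting $x$ run over $E$ and applying Lemma \ref{groupT}, we see that $\psi_b$ is trivial on the image of $E$ if and only if $\delta(b) \in T$. This is (b).

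	Suppose that this is the case, and extend $\psi_b$ from $\bar{R}$ to an element $\tilde{f}$ of $A_{\infty,\mf{m}}^*$. Let $\chi$ be any character of $\mf{X}$. By weak approximation, it has a Kummer generator $\alpha$ over $F_{\infty}$ whose divisor $\mf{a}$ is prime to $\mf{m}$. Set $x = x_{\gamma}$, so that $\chi = \chi_x$ and $(x) = \mf{a}/(\gamma * \mf{a})$. The value of $\gamma\tilde{f}$ on the ray class $[\mf{a}]$ is $\tilde{f}([\gamma^{-1} * \mf{a}])$. From \eqref{pairing}, we obtain
	$$
		\chi(\kappa(\psi_b)) = \tilde{f}\bigg(\bigg[\frac{\gamma^{-1} * \mf{a}}{\mf{a}}\bigg]\bigg)
		= \psi_b(\gamma^{-1} * \bar{x}) = \psi_b(\bar{x}),
	$$
	the last step by the equivariance of $\psi_b$. By \eqref{key}, this equals $\chi(\delta(b))$. As $\chi$ was arbitrary, we have (c).
\end{proof}

\section{The primes over $p$} \label{wild}

In this section, $k$ is a finite extension of $\qp(\mu_{2p})$. Let $\ord$ be the valuation on $\cp$ with $\ord(p) = 1$, and set $\rho = \frac{1}{p-1}$. For a real number $r > 0$, let
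$$
	U_r = \{ x \in k_{\infty} \mid \ord(x-1) \ge r \}, \qquad
	\Phi(r) = \{ b \in \hat{k}^{\times} \mid (U_r,b) = 1 \}.
$$
For $k = F_v$, the group $\Phi_v$ is $\Phi(\ord \mf{m})$. Fix a generator $(\zeta_n)_n$ of $\zp(1)$, with $\zeta_n$ of order $p^n$.

We require two theorems of Tate \cite[Sections 3.2 and 3.3]{tate}. The first states that if $L \subset L'$ are finite extensions of $\qp(\mup)$, then $L'$ contains elements $a$ with $\Tr_{L'/L}(a) = 1$ and with $\ord(a)$ greater than any given negative number. It has the following well-known consequence:
\begin{itemize}
	\item[$(\dagger)$] If $z \in \cp$ satisfies $\ord(\tau z - z) \ge s$ for all $\tau \in G_{k_{\infty}}$, then for every $s' < s$ there exists $z_0 \in k_{\infty}$ with $\ord(z-z_0) > s'$.
\end{itemize}
Indeed, after approximating, we may suppose that $z$ lies in a finite Galois extension $L'$ of $k_{\infty}$. We then take $z_0 = \Tr_{L'/k_{\infty}}(az)$, for which $z_0 - z = \sum_{\tau} \tau(a)(\tau z - z)$.

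The second states that the continuous cohomology groups $H^i(G_k,\cp(1))$ vanish for $i \in \{0,1\}$. Call $z \in \cp$ a \emph{period} of $b \in \hat{k}^{\times}$ if
$$
	c(\sigma) = \ep(\sigma)\sigma(z) - z
$$
lies in $\zp$ for all $\sigma \in G_k$ and the cocycle $c$ represents $b$ under the Kummer isomorphism $\hat{k}^{\times} \cong H^1(G_k,\zp(1))$. By the vanishing just quoted, every $b$ has a period, unique modulo $\zp$. For a real number $s$, let $B(s)$ be the group of those $b$ having a period of valuation at least $s$.

\begin{theorem} \label{ball}
	For every $r > 0$, we have $\Phi(r) = B(s(r))$, where
	$$
		s(r) = \max_{i \in \Z,\, i \ge 0}\, (\rho + i - p^i r).
	$$
\end{theorem}

Note that $s(r) = \rho - r$ for $r \ge \rho$, while $s(r) = s(pr)+1 > 0$ for $r < \rho$. We begin with the variant of Sen's law that we need.

\begin{proposition} \label{explicit}
	Let $r > \rho$, let $z$ be a period of $b \in \hat{k}^{\times}$, and let $z_0 \in k_{\infty}$ satisfy $\ord(z-z_0) > \rho - r$. For $x \in U_r$ and all sufficiently large $n$, we have
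	$$
		(x,b) = \zeta_n^{\Tr_{k_n/\qp}(z_0 \log x)}.
	$$
\end{proposition}

\begin{proof}
	Set $y = \log x$. Take $n$ large enough that $y, z_0 \in k_n$ and $\ord(p^n y z_0) > \rho$, and set
	$$
		x' = \exp(p^n y z_0), \qquad X = \exp(y(z-z_0)).
	$$
	Let $c$ be the cocycle attached to $z$. The cocycle $c'(\sigma) = p^{-n}(\ep(\sigma)-1)$ on $G_{k_n}$ represents the Kummer class of $\zeta_n$. For $\sigma \in G_{k_n}$, we have
	$$
		\sigma(X)^{\ep(\sigma)}/X = x^{c(\sigma)} (x')^{-c'(\sigma)}.
	$$
	Let $w$, $w'$, and $W$ be $p^n$th roots of $x$, $x'$, and $X$. These are principal units of $\cp$, and
	$$
		\sigma \mapsto w^{c(\sigma)} (w')^{-c'(\sigma)} \cdot W/\sigma(W)^{\ep(\sigma)}
	$$
	is a continuous cochain on $G_{k_n}$ with values in $\mu_{p^n}$. Viewed as taking values in $\mu_{p^n}(1)$, it has coboundary
	$$
		(\sigma,\tau) \mapsto \big(\sigma(w)/w\big)^{\ep(\sigma)c(\tau)} \big(\sigma(w')/w'\big)^{-\ep(\sigma)c'(\tau)}.
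	$$
	So the cup products of Kummer classes $x \cup b$ and $x' \cup \zeta_n$ agree in $H^2(G_{k_n},\mu_{p^n}^{\otimes 2})$. The Hilbert symbol is determined by this cup product \cite[Chapter XIV]{serre}, whence $(x,b)_n = (x',\zeta_n)_n$.

	Set $t_n = \Tr_{k_n/\qp}(yz_0)$, which tends to $0$ as $n$ increases. The element $\rec_{k_n}(x')$ acts on $\mup$ through the inverse $\exp(-p^nt_n)$ of the norm of $x'$ to $\qp$. For large $n$, we conclude that
	$$
		(x',\zeta_n)_n = (\zeta_n,x')_n^{-1} = \zeta_{2n}^{1-\exp(-p^nt_n)} = \zeta_n^{t_n},
	$$
	as required.
\end{proof}

For $y \in k_{\infty}$, the quantity $t(y) = p^{-n}\Tr_{k_n/\qp}(y)$ does not depend on the sufficiently large integer $n$.

\begin{lemma} \label{trace}
	Let $s$ be a real number. The map $t$ takes $\{ y \in k_{\infty} \mid \ord(y) \ge s \}$ into $\zp$ if and only if $s \ge \rho$.
\end{lemma}

\begin{proof}
	We have $t = t^0 \circ \Tr_{k_{\infty}/\qp(\mup)}$, where $t^0$ is the corresponding map on $\qp(\mup)$. The different of $\qp(\mu_{p^n})$ has valuation $n-\rho$, so $t^0$ takes a fractional ideal of this field into $\zp$ if and only if the ideal has valuation at least $\rho$. This settles the case $s \ge \rho$. If $s < \rho$, it provides $y^0 \in \qp(\mup)$ with $\ord(y^0) > s$ and $t^0(y^0) \notin \zp$. By Tate's first theorem, $y^0$ is the trace of an element of $k_{\infty}$ of valuation greater than $s$.
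\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
	Suppose first that $r > \rho$. Let $z$ be a period of $b$. It is fixed by $G_{k_{\infty}}$ modulo $\zp$, so $(\dagger)$ provides $z_0$ as in Proposition \ref{explicit}. The logarithm maps $U_r$ onto the set of elements of $k_{\infty}$ of valuation at least $r$. By the proposition and Lemma \ref{trace}, we have $b \in \Phi(r)$ if and only if $\ord(z_0) \ge \rho - r$. This holds if and only if $\ord(z) \ge \rho - r$, so $\Phi(r) = B(\rho-r)$.

	Suppose next that $r = \rho$. As $B(0)$ is the intersection of the $B(s)$ with $s < 0$, we must show that if $(\,\cdot\,,b)$ is trivial on $U_{>\rho} = \bigcup_{r' > \rho} U_{r'}$, then it is trivial on $U_{\rho}$. Let $y \in k_m$ have valuation $\rho$, with $m$ large enough that there exists $\sigma \in \Gal(k_{\infty}/k_m)$ with $\ep(\sigma) = 1+p^m$. Set $w = \zeta_n - 1$ for a large $n$, so that $\ord(w)$ is small. We have
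	$$
		\sigma(w) - w = \zeta_n(\zeta_n^{p^m}-1) \equiv \zeta_n w^{p^m} \bmod p.
	$$
	By the binomial expansion, $\sigma(w^{1-p^m}) - w^{1-p^m}$ is then congruent to $1$ modulo the maximal ideal. For $n$ large, the element $x = 1 + yw^{1-p^m}$ is therefore a principal unit satisfying
	$$
		x^p \in U_{>\rho}, \qquad \sigma(x)/x \in (1+y)U_{>\rho}.
	$$
	By equivariance, $(1+y,b) = (\sigma(x)/x,b) = (x,b)^{p^m} = 1$, as desired.

	Finally, suppose that $r < \rho$. A principal unit $w$ of $\cp$ satisfies $\ord(w-1) \ge r$ if and only if $\ord(w^p-1) \ge pr$. So the $p$th power map induces an injection $U/U_r \to U/U_{pr}$. It is also surjective: a $p$th root $w$ of an element of $U$ satisfies $\ord(\tau w - w) \ge \rho$ for $\tau \in G_{k_{\infty}}$, and $(\dagger)$ gives $w_0 \in U$ with $\ord(w-w_0) > r$. The equivariant homomorphisms $U/U_r \to \mup$ are thus the $p$th powers of those on $U/U_{pr}$. By Lemma \ref{localiso}, this means that $\Phi(r) = \Phi(pr)^p$.

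	On the other hand, $B(s) = B(s-1)^p$ for $s > 0$. Indeed, if $b$ has a period $z$ with $\ord(z) \ge s$, then its cocycle takes values in $p\zp$, and $z/p$ is a period of a $p$th root of $b$ in $\hat{k}^{\times}$. The reverse inclusion is clear. Since $s(r) = s(pr)+1 > 0$, the theorem for $pr$ implies the theorem for $r$. We conclude by induction on the least $i$ with $p^ir \ge \rho$.
\end{proof}

To make the result explicit, we use Fontaine's description \cite{fontaine} of the module $\Omega$ of K\"ahler differentials of the valuation ring $\bar{\mc{O}}$ of $\bar{k}$ over $\zp$. There is a surjective $\bar{\mc{O}}$-linear map $\iota \colon \cp \to \Omega$ with $\iota(p^{-n}) = d\zeta_n/\zeta_n$, and its kernel consists of the elements of valuation at least $-\rho$. It satisfies $\sigma(\iota(a)) = \iota(\ep(\sigma)\sigma(a))$. Moreover, for a uniformizer $\pi$ of $k$, the annihilator of $d\pi \in \Omega$ is generated by the different $\mf{d}$ of $k/\qp$.

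\begin{proof}[Proof of Theorem \ref{threshold}]
	Let $k = F_v$, let $\pi = \pi_0$ be any uniformizer of $k$, and choose $\pi_n$ with $\pi_{n+1}^p = \pi_n$. Write $\sigma(\pi_n) = \zeta_n^{c(\sigma)}\pi_n$ with $c(\sigma) \in \zp$. The differentials $\omega_n = (p/\pi_{n+1})\,d\pi_{n+1}$ satisfy
	$$
		p\,\omega_{n+1} = \omega_n, \qquad \pi\omega_0 = d\pi, \qquad
		\sigma(\omega_n) - \omega_n = c(\sigma)\,d\zeta_n/\zeta_n.
	$$
	By the first relation, there exists $z \in \cp$ with $\iota(p^{-n}z) = \omega_n$ for all $n$. By the third, $z$ is a period of $\pi$. By the second, $\iota(\pi z) = d\pi$, which is nonzero as $k/\qp$ is ramified. Comparing annihilators, we find that
	$$
		\ord(z) = -\rho - \ord(\pi\mf{d}).
	$$
	This is negative, so it is the valuation of every period of $\pi$.

	The uniformizers generate $k^{\times}$, and $\Phi(r)$ is closed. Theorem \ref{ball} now shows that $\Phi(r)$ contains $(\hat{k}^{\times})^{p^i}$ for large $i$, so it is open. It also shows that $\Phi(r) = \hat{k}^{\times}$ if and only if $s(r) \le -\rho - \ord(\pi\mf{d})$. The latter inequality says that $r \ge 2\rho + \ord(\pi\mf{d})$.
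\end{proof}

\begin{proof}[Proof of Corollary \ref{leopoldt}]
	The decomposition groups at the primes over $p$ generate an open subgroup of $\mf{X}$, by the finiteness of the class number. If these primes all divide $\mf{m}$, then $\delta(\Phi)$ is open in $\mf{X}$ by Theorem \ref{threshold}. By Theorem \ref{modules}, the group $N_{\mf{m}}$ is then open in $T$, which has rank $d_F$ by Lemma \ref{groupT}. For the last statement, note that $N_{\mf{m}}$ is always contained in $T$. It equals $T$ if $\mf{m}$ is a product of primes not over $p$ whose Frobenius elements generate $\mf{X}$, and such an $\mf{m}$ exists by the \v{C}ebotarev density theorem.
\end{proof}

\section{The general tower} \label{general}

Now let $F$ be any number field and $K$ any Galois extension of $F$ containing $\mup$, with group $G$. Both $p$ and $\mf{m}$ remain arbitrary. We show that the connecting homomorphism is still a sum of local terms. In this generality, we describe the terms over $p$ by cocycles rather than by Hilbert symbols.

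Taking direct limits over the number fields in $K$, we define $I$, $E$, $R$, $\bar{R}$, and the exact sequence
\begin{equation} \label{genseq}
	0 \to \bar{R} \to A_{K,\mf{m}} \to A_K \to 0.
\end{equation}
As in Section \ref{law}, a character $\chi$ of $G_K$ is $p$-ramified if and only if its Kummer generators have divisors in $I$, and it then has a class $\cl(\chi) \in A_K$. We write $B(-1)$ for a module $B$ with the twisted action $*$, and we let
$$
	\partial \colon H^0(G,A_K(-1)) \to H^1(G,\bar{R}(-1))
$$
be the connecting map of \eqref{genseq}. It is dual, up to sign, to the connecting map in the homology of the Kummer dual sequence.

For each $v \mid \mf{m}$, fix an embedding of $\bar{F}$ in $\bar{F}_v$, and set $K_v = KF_v$ and $G_v = \Gal(K_v/F_v)$. Let $E_v = \mc{O}_{K_v}^{\times} \otimes \zp$, and let $E_{v,\mf{m}}$ be the kernel of its reduction onto $R_v = (\mc{O}_{K_v}/\mf{m})^{\times} \otimes \zp$. Then $R$ is the sum of the $G$-modules coinduced from the $G_v$-modules $R_v$. Shapiro's lemma gives
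$$
	H^1(G,R(-1)) \cong \bigoplus_{v \mid \mf{m}} H^1(G_v,R_v(-1)).
$$

Let $\chi$ be a character of $G_F$ that is $p$-ramified on $G_K$. Its restriction to $G_{K_v}$ has a Kummer generator $\alpha$ of valuation $0$, and \eqref{cocycle} defines a cocycle $G_v \to E_v(-1)$. For $\sigma$ near $1$, its value is $\alpha^{1-\ep(\sigma)^{-1}}$, so its reduction in the torsion group $R_v(-1)$ is continuous. Changing $\alpha$ changes it by a coboundary. We obtain a class
$$
	\lambda_v(\chi) \in H^1(G_v,R_v(-1))
$$
that depends only on the restriction of $\chi$ to $G_{F_v}$.

If $v \nmid p$, then $R_v = \mup$, and the residue field of $K_v$ has no nontrivial $p$-extension. We may then take $\alpha = 1$, and $\lambda_v(\chi)$ is just the restriction of $\chi$ to the decomposition group, viewed as a character of $G_v$.

\begin{theorem} \label{genlaw}
	Let $\chi$ be a character of $G_F$ that is $p$-ramified on $G_K$. Then $\cl(\chi)$ lies in $H^0(G,A_K(-1))$, and $\partial(\cl(\chi))$ is the negative of the image of $(\lambda_v(\chi))_{v \mid \mf{m}}$ in $H^1(G,\bar{R}(-1))$.
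\end{theorem}

\begin{proof}
	Choose a Kummer generator $\alpha$ of $\chi$ over $K$ with divisor $\mf{a}$ prime to $\mf{m}$, and define $x_{\sigma} \in V(K)$ by \eqref{cocycle}. Then $(\sigma * \mf{a})/\mf{a} = (x_{\sigma})^{-1}$. So $\cl(\chi)$ is invariant, and $\partial(\cl(\chi))$ is represented by the image of $\sigma \mapsto \bar{x}_{\sigma}^{-1}$. The Shapiro isomorphism is given by restriction to $G_v$ and projection to $R_v$. It takes the class of $\sigma \mapsto \bar{x}_{\sigma}$ to $(\lambda_v(\chi))_v$, since $\alpha$ is a Kummer generator of valuation $0$ over each $K_v$.
\end{proof}

We end by recovering the whole of \eqref{genseq} from local modules and the units, adapting the construction of \cite[Proposition 3.1]{sharifi}. The sequence for a divisor of $\mf{m}$ is a pushout of the sequence for $\mf{m}$. We therefore lose nothing by supposing that $\mf{m} \neq (1)$ and that $\mup$ injects into each $R_v$.

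Let $\sqrt{E_v}$ be the group of elements of $V(\bar{F}_v)$ having a $p$-power in $E_v$, and define $\sqrt{E} \subset V(\bar{F})$ in the same way. Set $P_v = \sqrt{E_v}/E_{v,\mf{m}}$, which is $\mup$ if $v \nmid p$. Let $\mc{W}$ be the sum over $v \mid \mf{m}$ of the discrete $G_F$-modules coinduced from the $G_{F_v}$-modules $P_v$. Let $\mc{R}$ be the group of Kummer generators of $p$-ramified characters of $G_K$ that have divisor prime to $\mf{m}$. Sending $\alpha$ to the functions $\sigma \mapsto \sigma(\alpha)$ gives an equivariant map $\mc{R} \to \mc{W}$, which is injective on $\mup$. Finally, let $Y$ be the inverse image of the group of $p$-ramified characters under the connecting map
$$
	(\mc{W}/\mup)^{G_K} \to \Hom(G_K,\mup).
$$

\begin{proposition}
	The quotient of $Y$ by the image of $\sqrt{E}$ is isomorphic to $A_{K,\mf{m}}$ as a $G$-module, compatibly with the maps from $R$ and to $A_K$.
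\end{proposition}

\begin{proof}
	The group $G_{K_v}$ multiplies elements of $\sqrt{E_v}$ by roots of unity, and $\mup \cap E_{v,\mf{m}} = 1$. Hence $P_v^{G_{K_v}} = R_v$ and $\mc{W}^{G_K} = R$, so the connecting map has kernel $R/\mup$. The group $\mc{R}$ maps onto the group of $p$-ramified characters, and $\mc{R} \cap V(K)$ maps onto $R$, with kernel $V_{\mf{m}}$, say. Thus $\mc{R} \to Y$ is surjective with kernel $\mup V_{\mf{m}}$. On the other hand, the map $\mc{R} \to A_{K,\mf{m}}$ taking $\alpha$ to the ray class of $(\alpha)$ is surjective with kernel $\sqrt{E}\,V_{\mf{m}}$. Both modules in the statement are therefore equal to $\mc{R}/\sqrt{E}\,V_{\mf{m}}$. In each case, the map from $R$ is induced by the inclusion of $\mc{R} \cap V(K)$, and the map to $A_K$ takes $\alpha$ to the class of $(\alpha)$.
\end{proof}

\begin{thebibliography}{IMO}

\bibitem[CM]{cm} R.~Coleman and W.~McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, \emph{J. reine angew. Math.} {\bf 385} (1988), 41--101.

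\bibitem[Fo]{fontaine} J.-M.~Fontaine, Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux, \emph{Invent. Math.} {\bf 65} (1982), 379--409.

\bibitem[GP]{gp} C.~Greither and C.~Popescu, An equivariant main conjecture in Iwasawa theory and applications, \emph{J. Algebraic Geom.} {\bf 24} (2015), 629--692.

\bibitem[HK]{hk} S.~Hu and M.-S.~Kim, Ray class groups in the cyclotomic tower, preprint, arXiv:2610.17649.

\bibitem[IMO]{imo} T.~Itoh, Y.~Mizusawa, and M.~Ozaki, On the $\zp$-ranks of tamely ramified Iwasawa modules, \emph{Int. J. Number Theory} {\bf 9} (2013), 1491--1503.

\bibitem[Iw]{iwasawa} K.~Iwasawa, On $\Z_l$-extensions of algebraic number fields, \emph{Ann. of Math.} {\bf 98} (1973), 246--326.

\bibitem[Ja]{jaulent} J.-F.~Jaulent, On $S$-ramified $T$-split Iwasawa modules, arXiv:2103.07300.

\bibitem[KW]{kw} C.~Khare and J.-P.~Wintenberger, Ramification in Iwasawa modules, arXiv:1011.6393; published as: Ramification in Iwasawa theory and splitting conjectures, \emph{Int. Math. Res. Not.} (2014).

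\bibitem[Sen]{sen} S.~Sen, On explicit reciprocity laws, \emph{J. reine angew. Math.} {\bf 313} (1980), 1--26.

\bibitem[Ser]{serre} J.-P.~Serre, \emph{Local Fields}, Grad. Texts in Math. {\bf 67}, Springer, 1979.

\bibitem[Sh1]{sharifi-cond} R.~Sharifi, On norm residue symbols and conductors, \emph{J. Number Theory} {\bf 86} (2001), 196--209.

\bibitem[Sh2]{sharifi} R.~Sharifi, The reciprocity conjecture of Khare and Wintenberger, \emph{Int. Math. Res. Not.} (2014), no.~5, 1409--1424; arXiv:1205.3226.

\bibitem[So]{soule} C.~Soul\'e, On higher $p$-adic regulators, in \emph{Algebraic $K$-theory, Evanston 1980}, Lecture Notes in Math. {\bf 854}, Springer, 1981, 372--401.

\bibitem[Ta1]{tate} J.~Tate, $p$-divisible groups, in \emph{Proceedings of a Conference on Local Fields (Driebergen, 1966)}, Springer, 1967, 158--183.

\bibitem[Ta2]{tate-letter} J.~Tate, Letter from Tate to Iwasawa on a relation between $K_2$ and Galois cohomology, in \emph{Algebraic $K$-theory II}, Lecture Notes in Math. {\bf 342}, Springer, 1973, 524--527.

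\end{thebibliography}

\end{document}
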